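\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\title{Analytic Discs and Weighted Bergman Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper has two purposes: to read off the coercivity of the weighted Kohn
Laplacian from the geometry of an arbitrary plurisubharmonic weight on $\C^n$,
and to deduce pointwise bounds for the weighted Bergman kernel that assume
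nothing about the spectrum. Both are achieved by measuring the analytic discs
along which the weight is almost harmonic.

Let $\varphi:\C^n\to\R$ be $C^2$ and plurisubharmonic, and let $K_\varphi$ be
the reproducing kernel of the space of entire functions in
$L^2(e^{-2\varphi})$. For $n=1$ and $\Delta\varphi$ doubling, Christ
\cite{christ} proved that $K_\varphi$ decays exponentially at the scale on which
$\Delta\varphi$ has unit mass, and he asked what happens in several variables.
Delin \cite{delin} treated strictly plurisubharmonic weights. For degenerate
weights the basic result is due to Dall'Ara \cite[Section 2.13]{thesis}. The
weighted Kohn Laplacian $\Box_\varphi$ on $(0,1)$-forms is called
\emph{$\mu$-coercive} if $\Box_\varphi\geq\mu^2$ as quadratic forms. Put
\[
\rho(z):=\sup\Big\{r>0:\ r^2\sup_{B(z,r)}\Delta\varphi\leq1\Big\}.
\]
Suppose that $\Delta\varphi$ satisfies a doubling condition and a uniform lower
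bound, and that $\Box_\varphi$ is $\kappa^{-1}$-coercive for a bounded, slowly
varying $\kappa\geq\rho$. Then Dall'Ara's theorem gives
\begin{equation}\label{old}
|K_\varphi(z,w)|\leq Ce^{\varphi(z)+\varphi(w)}\,\frac{\kappa(z)}{\rho(z)}\,
\frac{e^{-\eps d_\kappa(z,w)}}{\rho(z)^n\rho(w)^n},
\end{equation}
where $d_\kappa$ is the distance of the metric $\kappa^{-2}|dz|^2$.

This leaves the problem of finding $\kappa$. Dall'Ara did so when the complex
Hessian has comparable eigenvalues, and for certain sums of squared moduli of
monomials in $\C^2$ \cite{thesis,monomial}. Berger, Dall'Ara and Son \cite{bds}
extended the theory to Hermitian manifolds, where coercivity is either assumed
or derived from pointwise positivity of the curvature. Liu, Wang and Zeng
\cite{lwz} allow weights at bounded distance from one with comparable
eigenvalues. Under a finite type condition Catlin's construction \cite{catlin}
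is available, but its exponents are not sharp in general. To our knowledge the
correct size of $\kappa$ was unknown even for plurisubharmonic polynomials.

We determine it, up to logarithms, for every weight. Given a ball $B$ of radius
$r$, let $\lambda(B)$ be the bottom of the Dirichlet spectrum of $\Box_\varphi$
on $B$. Let $\sigma(B)$ be the supremum of $|f'(0)|$ over the analytic discs $f$
in $B$ whose area with respect to the complex Hessian of $\varphi$ is at most
$1$. Theorem \ref{main} states that
\begin{equation}\label{new}
\frac{c}{\sigma(B)^2\,L\log L}\ \leq\ \lambda(\tfrac12B)\ \leq\
\frac{C\,L}{\sigma(\frac14B)^2},
\qquad L:=\log\Big(e^e+r^2\sup_B\Delta\varphi\Big),
\end{equation}
with constants depending only on $n$. There is no assumption of doubling, finite
type or comparability of eigenvalues.

As a consequence (Theorem \ref{kernel}), if $\kappa$ is $\frac12$-Lipschitz and
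$\sigma\sqrt{L\log L}$ is a small fraction of the radius on each ball
$B(z,\kappa(z))$, then
\[
|K_\varphi(z,w)|\leq C\sqrt{K_\varphi(z,z)K_\varphi(w,w)}\;e^{-d_\kappa(z,w)}.
\]
Since $K_\varphi(z,z)\leq Ce^{2\varphi(z)}\rho(z)^{-2n}$, this is stronger than
\eqref{old}. We also show that the factor $\kappa/\rho$ and the conditions on
$\Delta\varphi$ can always be dropped from \eqref{old}
(Theorem \ref{conditional}). For plurisubharmonic polynomials we identify the
optimal growth exponent of $\mu$ (Corollary \ref{poly}).

One might hope for \eqref{new} without logarithms. This is false on both sides
(Section \ref{examples}): the upper bound is attained when $n\geq2$, and in the
lower bound $L\log L$ cannot be replaced by $o(L)$. Thus \eqref{new} is optimal
except possibly for the factor $\log L$, which we have not been able to remove.
We also do not know whether the logarithms are needed for polynomials of a fixed
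degree.

The main step is the construction of a bounded perturbation of $\varphi$ with
large complex Hessian. That such perturbations give coercivity is Catlin's
principle \cite{catlin}. We obtain one by integrating over all polynomial discs
through a point. It is plurisubharmonic by Berndtsson's theory of direct images
\cite{bern98,bern09}, and it is quantitatively strictly so because
multiplication by the disc variable turns a variation of the center into a
variation of the derivative. We grade polynomials on the space of discs as one
grades jet differentials, and $\log L$ is the harmonic sum familiar from
\cite{dem11}. Second variations of disc functionals were recently used to derive
positivity from hyperbolicity on compact manifolds, in OpenAI's proof of
Kobayashi's ampleness conjecture \cite{openai} (see also \cite{iwai}). The upper
bound in \eqref{new} passes through the Bergman metric, as in \cite{kz}.

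\section*{Notation}

Throughout, $\varphi$ is $C^2$ and plurisubharmonic on $\C^n$. We write
$H_\varphi[v]:=\sum_{j,k}\partial_j\dbar_k\varphi\,v_j\overline{v_k}$ and
identify scalars with multiples of the identity matrix, so that
$0\leq H_\varphi\leq\Delta\varphi/4$. A $(0,1)$-form is identified with the
vector of its coefficients, and a \emph{test form} is smooth and compactly
supported.

The scalar product and norm of $L^2(e^{-2\varphi})$ are $(\cdot,\cdot)_\varphi$
and $\|\cdot\|_\varphi$. The square integrable holomorphic functions on $\Omega$
form the space $A^2(\Omega,\varphi)$, and $P_\varphi$ is the orthogonal
projector onto $A^2:=A^2(\C^n,\varphi)$. We put $K_p:=K_\varphi(\cdot,p)$ and
\[
K^\Omega_\varphi(p):=\sup\{|h(p)|^2:\ h\in A^2(\Omega,\varphi)\text{ of norm}\leq1\}.
\]
The unit disc is $\D$, the mean over $\partial\D$ is $\fint$, and $tB$ is the
ball concentric with $B$ with $t$ times its radius. Unless otherwise stated, $c$
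and $C$ are positive constants depending only on $n$.

\section{Weighted Kohn Laplacians and bounded perturbations of the weight}

We recall some standard material from \cite[Sections 2.3--2.5]{thesis}. The
quadratic form of $\Box_\varphi$ is given by the Morrey--Kohn--H\"ormander
formula
\begin{equation}\label{mkh}
\E_\varphi(u):=\|\dbar u\|_\varphi^2+\|\dbar^*_\varphi u\|_\varphi^2
=\sum_{j,k}\|\dbar_ku_j\|_\varphi^2+2\int H_\varphi[u]e^{-2\varphi},
\end{equation}
where $\dbar^*_\varphi u=-\sum_j(\partial_ju_j-2u_j\partial_j\varphi)$. Its
domain consists of the square integrable forms for which the right-hand side is
finite, and test forms are dense in it. If $h$ is holomorphic, replacing
$\varphi$ by $\varphi+\Re h$ and $u$ by $e^hu$ changes neither the energy nor the
norm. If the $\chi_i$ are real cutoffs with $\sum\chi_i^2=1$, then \eqref{mkh}
gives
\begin{equation}\label{ims}
\E_\varphi(u)=\sum_i\E_\varphi(\chi_iu)
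-\frac14\sum_i\int|\nabla\chi_i|^2|u|^2e^{-2\varphi}.
\end{equation}

By a lemma of Delin \cite{delin} (see \cite[Section 2.11]{thesis}), on any ball
$B$ of radius $r$ there is a holomorphic $h$ with
\begin{equation}\label{gauge}
|\varphi-\Re h|\leq Cr^2\sup_B\Delta\varphi .
\end{equation}
Together with the mean value inequality, this yields
\begin{equation}\label{submean}
K_\varphi(z,z)\leq K_\varphi^{B(z,r)}(z)\leq Ce^{2\varphi(z)}r^{-2n}
\qquad\forall r\leq\rho(z).
\end{equation}

The next two lemmas are classical arguments of H\"ormander and Catlin. If $g$ is
a positive definite Hermitian form, $|\cdot|_g$ denotes the dual norm.

\begin{lem}\label{poincare}
Let $g$ be a Borel field of positive definite Hermitian forms such that
\begin{equation}\label{gcoerc}
\E_\varphi(u)\geq\int g[u]e^{-2\varphi}\qquad\text{for all }u.
\end{equation}
If $v$ and $\dbar v$ are in $L^2(e^{-2\varphi})$, then
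$\|v-P_\varphi v\|_\varphi^2\leq\int|\dbar v|_g^2e^{-2\varphi}$.
\end{lem}

\begin{proof}
Let $u$ be in the domain of $\dbar^*_\varphi$ and let $u'$ be its projection on
$\ker\dbar$. Then $\E_\varphi(u')=\|\dbar^*_\varphi u\|^2_\varphi$ and
$(v,\dbar^*_\varphi u)_\varphi=(\dbar v,u')_\varphi$. Apply the Cauchy--Schwarz
inequality and \eqref{gcoerc}, and recall that the range of $\dbar^*_\varphi$ is
dense in $(A^2)^\perp$.
\end{proof}

\begin{lem}\label{perturb}
Let $\psi\in C^2(\Omega)$ satisfy $\varphi\leq\psi\leq\varphi+1$ and
$H_\psi\geq\Lambda>0$. Then $\E_\varphi(u)\geq c\Lambda\|u\|_\varphi^2$ for every
test form $u$ supported in $\Omega$.
\end{lem}

\begin{proof}
Put $\gamma:=\frac14e^{\psi-\varphi-1}\in[\frac1{4e},\frac14]$ and
$Y:=\sum_ju_j\partial_j(\psi-\varphi)$. Then
\[
H_{\varphi+\gamma}[u]\geq\gamma\,(H_\psi[u]+|Y|^2),\qquad
|\dbar^*_{\varphi+\gamma}u|^2=|\dbar^*_\varphi u+2\gamma Y|^2
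\leq2|\dbar^*_\varphi u|^2+2\gamma|Y|^2 .
\]
In \eqref{mkh} for the weight $\varphi+\gamma$ the terms in $|Y|^2$ cancel, and
we are left with $\int\gamma H_\psi[u]e^{-2\varphi-2\gamma}\leq\E_\varphi(u)$.
\end{proof}

\section{The disc radius and the bottom of the spectrum}

The \emph{area} of a holomorphic map $f:\D\to\C^n$ is
\[
\A(f):=\int_\D H_\varphi(f(\zeta))[f'(\zeta)]=\frac14\int_\D\Delta(\varphi\circ f).
\]

\begin{dfn}
For a ball $B$ of radius $r$ we define
\begin{align*}
\sigma(B)&:=\sup\{|f'(0)|:\ f:\D\to B\text{ holomorphic},\ \A(f)\leq1\},\\
\lambda(B)&:=\inf\{\E_\varphi(u):\ u\text{ a test form supported in }B,\ \|u\|_\varphi=1\},\\
L(B)&:=\log\Big(e^e+r^2\sup_B\Delta\varphi\Big).
\end{align*}
We call $\sigma(B)$ the disc radius of $B$.
\end{dfn}

By the Cauchy estimate, $\sigma(B)\leq r$. Whereas $\rho$ is governed by the
largest eigenvalue of $H_\varphi$, the disc radius is governed by the curves
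along which $H_\varphi$ is smallest. Here is our main result.

\begin{thm}\label{main}
Let $B$ be any ball and $L:=L(B)$.
\begin{enumerate}
\item[\emph{(i)}] There is $\psi\in C^2(\frac12B)$ such that
$\varphi\leq\psi\leq\varphi+1$ and
$H_\psi\geq c\,(\sigma(B)^2L\log L)^{-1}$.
\item[\emph{(ii)}] We have
$\displaystyle\frac{c}{\sigma(B)^2L\log L}\leq\lambda(\tfrac12B)
\leq\frac{CL}{\sigma(\frac14B)^2}$.
\end{enumerate}
\end{thm}

The proof has three ingredients:
\begin{enumerate}
\item a reduction to weights with globally bounded Hessian
(Section \ref{reduction});
\item the construction of $\psi$ for such weights (Section \ref{construction});
\item the decay of reproducing kernels under coercivity (Section \ref{agmon}).
\end{enumerate}
They are put together in Section \ref{proof}.

\section{Reduction to a weight with bounded Hessian}\label{reduction}

For a polynomial map $f:\C\to\C^n$, Jensen's formula reads
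\begin{equation}\label{jensen}
J_\varphi(f):=\fint\varphi\circ f-\varphi(f(0))
=\frac2\pi\int_\D H_\varphi(f)[f']\log\frac1{|\zeta|}\geq0 .
\end{equation}

\begin{lem}\label{local}
Let $B$ be the unit ball and $M:=e^e+\sup_B\Delta\varphi$. There is a $C^2$
plurisubharmonic function $\wt\varphi$ on $\C^n$, with bounded second
derivatives, such that $H_{\wt\varphi}\leq CM$, the difference
$\wt\varphi-\varphi$ is pluriharmonic on $\frac12B$, and
\begin{equation}\label{disc}
|f'(0)|^2\leq C\sigma(B)^2\,(1+J_{\wt\varphi}(f))
\end{equation}
for every polynomial map $f$ with $f(0)\in\frac12B$.
\end{lem}

\begin{proof}
Let $\varphi_0:=\varphi-\Re h$ be as in \eqref{gauge}. The interior gradient
estimate for the Laplacian gives $|\varphi_0|+|\nabla\varphi_0|\leq CM$ on
$\frac9{10}B$. Let $\chi$ be a cutoff supported in $\frac9{10}B$ and equal to $1$
on $\frac45B$. Let $\theta(z):=\vartheta(|z|^2)$, where $\vartheta$ is smooth and
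convex, vanishes on $(-\infty,\frac14]$, and has slope $1$ on
$[\frac13,+\infty)$. Then $\theta$ is plurisubharmonic,
$\theta\geq|z|^2-\frac13$, and $H_\theta\geq1$ where $|z|^2\geq\frac13$. We put
\[
\wt\varphi:=\chi\varphi_0+C_1M\theta ,
\]
with $C_1=C_1(n)$ so large that $\wt\varphi-M\theta$ is plurisubharmonic. Notice
that $H_{\wt\varphi}\geq H_\varphi$ on $\frac45B$. Only \eqref{disc} needs
proof. Write $J:=J_{\wt\varphi}(f)$ and $\sigma:=\sigma(B)$. Since
$\theta(f(0))=0$, we have $\fint\theta\circ f\leq J/M$.

Suppose that $J>M/12$. Then $|f'(0)|^2\leq\fint|f|^2\leq\frac13+J/M\leq5J/M$.
Linear discs show that $\sigma^2\geq1/M$, so \eqref{disc} holds.

Suppose that $J\leq M/12$. The Poisson integral gives $\theta\circ f\leq\frac14$
on $\frac12\D$, whence $f(\frac12\D)\subseteq\frac45B$. By \eqref{jensen}, the
measure $m$ with density $H_\varphi(f)[f']$ on $\frac12\D$ has mass at most $3J$.
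Let $|\zeta|<\frac14$ and $0<t\leq\frac14$. If $m(\zeta+t\D)\leq1$, then
$f(\zeta+t\,\cdot)$ competes in the definition of $\sigma$, so
$|f'(\zeta)|\leq\sigma/t$. The integral of $m(\zeta+t\D)$ in $\zeta$ is at most
$3\pi Jt^2$. By Chebyshev's inequality,
\[
\big|\{\zeta\in\tfrac14\D:\ |f'(\zeta)|>y\}\big|\leq3\pi J\sigma^2y^{-2}
\qquad\forall y\geq4\sigma .
\]
We use this for $y\geq4\sigma\sqrt{1+J}$ and the trivial bound for smaller $y$.
Integrating in $y$ gives
$|f'(0)|\leq C\int_{\frac14\D}|f'|\leq C\sigma\sqrt{1+J}$.
\end{proof}

\section{Plurisubharmonic functions built from polynomial discs}\label{construction}

\begin{prop}\label{key}
Assume that $\varphi$ has bounded second derivatives on $\C^n$ and that
$H_\varphi\leq M$, where $M\geq e^e$. There is a $C^2$ plurisubharmonic function
$\psi$ such that $\varphi\leq\psi\leq\varphi+1$ and
\[
H_\psi(p)\geq\frac{c}{\log M\,\log\log M}
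\]
at every point $p$ with the following property:
\begin{equation}\label{hyp}
|f'(0)|^2\leq1+J_\varphi(f)\quad\text{for every polynomial map $f$ with }f(0)=p .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $M$ exceeds a large constant depending on $n$. Let $k$ be the
least integer with $2^k\geq M^2$, and put
\[
\eps_j:=\frac{2^j}{M},\qquad q:=e^{-1/k},\qquad\beta:=nk^2(2+\log k).
\]
Thus $k$ is comparable to $\log M$, and $\eps_k\geq M$.

\medskip\noindent\emph{Step 1: a weight on the space of discs.}
To $p\in\C^n$ and $a=(a_1,\dots,a_k)\in(\C^n)^k$ we associate the disc
$f(\zeta)=p+\sum_{j=1}^ka_j\zeta^j$. We write $J(p,a):=J_\varphi(f)$ and define
\[
Q(a):=\sum_{j=1}^k\eps_j|a_j|^2,\qquad
\Phi(p,a):=\beta\Big(\fint\varphi\circ f+Q(a)\Big)=\beta\,(\varphi(p)+J+Q).
\]
By \eqref{jensen}, $0\leq J\leq M|a|^2$. The function $\Phi$ is $C^2$ with
bounded second derivatives. Its complex Hessian in all the variables, evaluated
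at $W=(W_0,\dots,W_k)$, is
\begin{equation}\label{levi}
H_\Phi[W]=\beta\fint H_\varphi(f(\zeta))\Big[\sum_{j=0}^kW_j\zeta^j\Big]
+\beta\sum_{j=1}^k\eps_j|W_j|^2 .
\end{equation}
Moreover $\Phi(p,\cdot)$ is invariant under the circle action
$a_j\mapsto e^{ijt}a_j$. We give degree $j$ to the $n$ coordinates of $a_j$. Let
$X_m$ be the space of homogeneous holomorphic polynomials of degree $m$, and let
$\nu_m:=\dim X_m$. By invariance, $A^2(\C^{nk},\Phi(p,\cdot))$ is the orthogonal
sum of the $X_m$.

\medskip\noindent\emph{Step 2: definition of $\psi$.}
For a weight $w$ on $\C^{nk}$, let $D_m(w)$ be the Gram determinant in
$L^2(e^{-2w})$ of the monomials of degree $m$. Put
\[
\eta_m(p):=\log\frac{D_m(\beta Q)}{D_m(\beta Q+\beta J(p,\cdot))}.
\]
This is a $C^2$ function, since $e^{-2\beta Q}$ is a Gaussian and the derivatives
of $J$ grow at most linearly in $a$. Gram determinants decrease as the weight
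increases, so $\eta_m\geq0$, and we get an upper bound on replacing $J$ by
$M|a|^2$. Both weights are then Gaussian and the monomials $a^\alpha$ are
orthogonal. Therefore
\[
\eta_m\leq\sum_{\deg\alpha=m}\ \sum_{j=1}^k\sum_{i=1}^n(\alpha_{j,i}+1)
\log\Big(1+\frac M{\eps_j}\Big),
\qquad\text{where }\log\Big(1+\frac M{\eps_j}\Big)\leq k .
\]
Let $Z:=\sum_{m\geq0}q^m\nu_m=\prod_j(1-q^j)^{-n}$. If $\alpha$ is given
probability $q^{\deg\alpha}/Z$, its entries are independent geometric variables,
and $\alpha_{j,i}+1$ has mean $(1-q^j)^{-1}\leq1+k/j$. Hence
\begin{equation}\label{range}
\frac1Z\sum_{m\geq0}q^m\eta_m\leq nk\sum_{j=1}^k\Big(1+\frac kj\Big)\leq\beta .
\end{equation}
Choose $N$ such that $Z_N:=\sum_{m\leq N}q^m\nu_m\geq Z/2$, and define
\begin{equation}\label{psi}
\psi(p):=\varphi(p)+\frac1{2\beta Z_N}\sum_{m\leq N}q^m\eta_m(p)
=\text{const}-\frac1{2\beta Z_N}\sum_{m\leq N}q^m\log D_m(\Phi(p,\cdot)).
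\end{equation}
By \eqref{range}, $\varphi\leq\psi\leq\varphi+1$.

\medskip\noindent\emph{Step 3: the Hessian of $\psi$.}
Fix $p$ and a unit vector $\xi\in\C^n$. From now on, scalar products, norms and
the symbols $P$, $\E$, $\Box$, $\dbar$, $\dbar^*$ refer to $\C^{nk}$ with the
weight $\Phi(p,\cdot)$. Let $\mathcal B_m$ be an orthonormal basis of $X_m$, and
let $\Phi_\xi$ and $\Phi_{\xi\bar\xi}$ be the derivatives in $p$ in the
direction $\xi$.

If $G$ is the Gram matrix of this fixed basis as $p$ varies, then at our point
$-\partial_\xi\dbar_\xi\log\det G
=\operatorname{tr}(\partial_\xi G\,\dbar_\xi G)-\operatorname{tr}\partial_\xi\dbar_\xi G$.
Since $\Phi_\xi$ is circle invariant, $P(\Phi_\xi s)\in X_m$ for $s\in X_m$.
Differentiating under the integral sign, we obtain Berndtsson's formula
\begin{equation}\label{curv}
2\beta Z_NH_\psi(p)[\xi]=\sum_{m\leq N}q^m\sum_{s\in\mathcal B_m}\Theta(s),
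\end{equation}
where
\[
\Theta(s):=2\int\Phi_{\xi\bar\xi}|s|^2e^{-2\Phi}-\|(I-P)(2\Phi_\xi s)\|^2 .
\]

Fix $s\in\mathcal B_m$. By \eqref{levi} and \eqref{mkh},
$\Box\geq2\beta\eps_1$, so $\Box$ is invertible. Put
$\omega:=\dbar(2\Phi_\xi s)=2s\,\dbar\Phi_\xi$ and $V:=-\Box^{-1}\omega$. The
minimal solution of $\dbar v=\omega$ is $(I-P)(2\Phi_\xi s)=-\dbar^*V$, and hence
\[
\|(I-P)(2\Phi_\xi s)\|^2=-(\omega,V)=\E(V).
\]
We regard $V=(V_1,\dots,V_k)$ as a map with values in $(\C^n)^k$, and we put
$W:=(s\xi,V_1,\dots,V_k)$. Let $T(V)$ be the sum of the squared norms of all the
antiholomorphic first derivatives of $V$. Expanding $H_\Phi[W]$ and using
\eqref{mkh}, we find
\begin{equation}\label{lift}
T(V)+2\int H_\Phi[W]e^{-2\Phi}
=2\int\Phi_{\xi\bar\xi}|s|^2e^{-2\Phi}+2\Re(\omega,V)+\E(V)=\Theta(s).
\end{equation}
In particular $\Theta(s)\geq0$, and $\psi$ is plurisubharmonic.

\medskip\noindent\emph{Step 4: multiplication by $\zeta$.}
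Consider the shifted field
\[
V':=(W_0,\dots,W_{k-1})=(s\xi,V_1,\dots,V_{k-1}),
\]
viewed as a $(0,1)$-form on $\C^{nk}$. The polynomial attached to $(0,V')$ in
\eqref{levi} is $\zeta\big(\sum_{j=0}^kW_j\zeta^j-W_k\zeta^k\big)$. Since
$H_\varphi\leq M\leq\eps_k$ and $\eps_{j+1}=2\eps_j$, formula \eqref{levi} gives
\[
H_\Phi[(0,V')]\leq2H_\Phi[W]+\beta\eps_1|s|^2 .
\]
Also $T(V')\leq T(V)$, because $s$ is holomorphic. By \eqref{mkh} and
\eqref{lift}, $V'$ is in the domain of $\E$ and
\[
\|\dbar^*V'\|^2\leq\E(V')\leq2\Theta(s)+2\beta\eps_1 .
\]
Let $\ell(a):=\sum_ia_{1,i}\overline{\xi_i}$. The form $\dbar(\overline\ell s)$
has components $(s\xi,0,\dots,0)$, so that
\[
1=\|s\|^2=(\dbar(\overline\ell s),V')=\big((I-P)(\overline\ell s),\dbar^*V'\big).
\]
We conclude that
\begin{equation}\label{uncertainty}
1\leq\big(2\Theta(s)+2\beta\eps_1\big)\,\|(I-P)(\overline\ell s)\|^2 .
\end{equation}

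\medskip\noindent\emph{Step 5: summation over the basis.}
Put $t_m:=\sum_{s\in\mathcal B_m}\|\ell s\|^2$ and $t_{-1}:=0$. We have
$P(\overline\ell X_m)\subseteq X_{m-1}$ and $\ell X_{m-1}\subseteq X_m$.
Therefore
\[
\sum_{s\in\mathcal B_m}\|P(\overline\ell s)\|^2
=\sum_{s\in\mathcal B_m}\sum_{s'\in\mathcal B_{m-1}}|(s,\ell s')|^2=t_{m-1},
\]
and so
\begin{equation}\label{telescope}
\sum_{s\in\mathcal B_m}\|(I-P)(\overline\ell s)\|^2=t_m-t_{m-1}\geq0 .
\end{equation}

Now assume \eqref{hyp}, so that $|\ell|^2\leq1+J$. We may choose $\mathcal B_m$
orthogonal for the weight $\beta Q$ as well. Jensen's inequality then gives
\[
\eta_m(p)=\sum_{s\in\mathcal B_m}\log\int e^{2\beta J}|s|^2e^{-2\Phi}
\geq2\beta\sum_{s\in\mathcal B_m}\int J|s|^2e^{-2\Phi}.
\]
Thus $t_m\leq\nu_m+\eta_m/(2\beta)$. By \eqref{range},
$\sum_mq^mt_m\leq\frac32Z\leq3Z_N$, whence
\begin{equation}\label{abel}
\sum_{m\leq N}q^m(t_m-t_{m-1})\leq\sum_{m\geq0}q^m(t_m-t_{m-1})
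=(1-q)\sum_{m\geq0}q^mt_m\leq\frac{3Z_N}k .
\end{equation}
Take the square root of \eqref{uncertainty}, multiply by $q^m$, and sum over
$s\in\mathcal B_m$ and $m\leq N$. The Cauchy--Schwarz inequality, together with
\eqref{curv}, \eqref{telescope} and \eqref{abel}, yields
\[
Z_N^2\leq\beta Z_N\big(4H_\psi(p)[\xi]+2\eps_1\big)\cdot\frac{3Z_N}k .
\]
In other words,
\[
H_\psi(p)[\xi]\geq\frac1{12nk(2+\log k)}-\frac1M .
\]
As $M$ is large, this is the required bound.
\end{proof}

\section{Exponential decay of reproducing kernels}\label{agmon}

The following is a form of the Agmon-type argument of
\cite{christ,delin,thesis}. We apply it directly to $K_p$, which avoids
differentiating a cutoff at scale $\rho$.

\begin{lem}\label{decay}
Let $g$ be a continuous Hermitian metric on $\C^n$ satisfying \eqref{gcoerc},
and assume that the balls of its distance $d$ are bounded. Put
$U_p:=\{d(\cdot,p)<1\}$. Then
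$\|e^{d(\cdot,p)}K_p\|_\varphi^2\leq CK^{U_p}_\varphi(p)$ and
\[
|K_\varphi(z,w)|\leq C\sqrt{K^{U_z}_\varphi(z)K_\varphi^{U_w}(w)}\;e^{-d(z,w)}
\qquad\forall z,w\in\C^n .
\]
\end{lem}

\begin{proof}
We omit the subscript $\varphi$. Let $b:=\min\{d(\cdot,p),R\}$, where $R>0$.
This function is Lipschitz and $|\dbar b|_g\leq\frac12$ almost everywhere. By
Lemma \ref{poincare},
\[
\|(I-P)(e^{\pm b}h)\|\leq\tfrac12\|e^{\pm b}h\|\qquad\forall h\in A^2 .
\]
Put $v:=e^bK_p$, so that $\|Pv\|^2\geq\frac34\|v\|^2$. The operator
$h\mapsto P(e^{-b}h)$ on $A^2$ is bounded below by $e^{-R}$. Hence there is
$h\in A^2$ such that $v':=e^{-b}h$ satisfies $Pv'=Pv$. Then
$\|v'\|^2\leq\frac43\|v\|^2$, and
\[
|h(p)|=|(h,K_p)|=|(v',v)|\geq\|Pv\|^2-\tfrac14\|v'\|\,\|v\|\geq\tfrac25\|v\|^2 .
\]
Since $b\leq1$ on $U_p$, we also have $|h(p)|\leq e\,K^{U_p}(p)^{1/2}\|v'\|$.
Letting $R\to+\infty$ gives the first claim. The second follows from
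$K(z,w)=(K_w,K_z)$ and $d(z,w)\leq d(\cdot,z)+d(\cdot,w)$.
\end{proof}

\begin{thm}\label{conditional}
Assume that $\Box_\varphi$ is $\kappa^{-1}$-coercive, where $\kappa$ is positive
and Lipschitz. Put $r:=\min\{\rho,\kappa\}$, and let $d$ be the distance of the
metric $\frac12\kappa^{-2}+H_\varphi$. Then
\[
|K_\varphi(z,w)|\leq Ce^{\varphi(z)+\varphi(w)}\frac{e^{-d(z,w)}}{r(z)^nr(w)^n}
\qquad\forall z,w\in\C^n,
\]
where $C$ depends only on $n$ and the Lipschitz constant of $\kappa$.
\end{thm}

\begin{proof}
Averaging the coercivity estimate with \eqref{mkh} shows that this metric
satisfies \eqref{gcoerc}. Its balls are bounded because $\kappa$ grows at most
linearly. For a small $c$ depending on the Lipschitz constant, the metric is at
most $3r(z)^{-2}$ on $B(z,cr(z))$, so this ball lies in $U_z$. Now use
Lemma \ref{decay} and \eqref{submean}.
\end{proof}

In \eqref{old}, ``slowly varying'' means that
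$C_0^{-1}\leq\kappa(w)/\kappa(z)\leq C_0$ for $w\in B(z,\kappa(z))$. The
Lipschitz function $C_0\inf_w(\kappa(w)+|z-w|)$ then lies between $\kappa$ and
$C_0\kappa$. Thus Theorem \ref{conditional} contains \eqref{old} and removes the
factor $\kappa/\rho$ from it.

\section{Proof of Theorem \ref{main}}\label{proof}

The statement is invariant under translations and dilations, so we let $B$ be
the unit ball. Let $M=e^L$ and $\wt\varphi$ be as in Lemma \ref{local}.

\subsection*{Part (i) and the lower bound}

Let $t^2:=C\sigma(B)^2$ be the constant in \eqref{disc}. The weight
$z\mapsto\wt\varphi(tz)$ has complex Hessian at most $CM$, since
$\sigma(B)\leq1$, and it satisfies \eqref{hyp} whenever $tp\in\frac12B$. Apply
Proposition \ref{key}, scale back, and add the pluriharmonic function
$\varphi-\wt\varphi$ on $\frac12B$. This proves (i). The lower bound in (ii)
follows from Lemma \ref{perturb}.

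\subsection*{The upper bound}

Put $\lambda:=\lambda(\frac12B)$, $\tau:=128n$ and
$\varphi_1:=\wt\varphi+\tau|z|^2$. Norms, kernels and energies now refer to
$\varphi_1$. By \eqref{mkh}, $\E(u)\geq2\tau\|u\|^2$ for all $u$, and
$\E(u)\geq c\lambda\|u\|^2$ for $u$ supported in $\frac12B$. Take a cutoff $\chi$
supported in $\frac12B$ and equal to $1$ on $\frac38B$. Then
$\E(\chi u)\leq2\E(u)+C\|u\|^2\leq C\E(u)$. Hence \eqref{gcoerc} holds with
$g=\tau+c\lambda\mathbf 1_{\frac38B}$.

By Lemma \ref{decay} for the Euclidean metric, $|z|K_w\in L^2(e^{-2\varphi_1})$
for every $w$. Let $p\in\frac14B$ and $\ell_j(z):=z_j-p_j$. Then
$(\overline{\ell_j}K_p,K_w)=(K_p,\ell_jK_w)=0$ for every $w$, that is,
$\overline{\ell_j}K_p\perp A^2$. Since $|z-p|\geq\frac18$ outside $\frac38B$,
Lemma \ref{poincare} gives
\[
\|\ell_jK_p\|^2\leq\frac C\lambda\|K_p\|^2+\frac{64}\tau\big\||z-p|K_p\big\|^2 .
\]
Summing over $j$ and absorbing the last term, we get
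$\||z-p|K_p\|^2\leq C\lambda^{-1}K(p,p)$.

Let $F(z):=\log K(z,z)$. The extremal formula for the Bergman metric is
\[
H_F(p)[\xi]=\frac1{K(p,p)}
\sup\Big\{\frac{|\partial_\xi h(p)|^2}{\|h\|^2}:\ 0\neq h\in A^2,\ h(p)=0\Big\}.
\]
The choice $h=\sum_j\overline{\xi_j}\ell_jK_p$ shows that
\begin{equation}\label{metric}
H_F\geq c\lambda\qquad\text{on }\tfrac14B,
\end{equation}
provided that $K(p,p)>0$. This follows from the stronger estimate
\begin{equation}\label{diag}
c\leq K(p,p)e^{-2\varphi_1(p)}\leq CM^n .
\end{equation}
Here the upper bound is \eqref{submean}. For the lower bound we use the
Ohsawa--Takegoshi theorem \cite{ot}, applied one variable at a time: if $\phi$ is
plurisubharmonic on $\C^n$ and finite at $p$, there is an entire $h$ with
$h(p)=1$ and
\[
\int|h|^2e^{-2\phi}\prod_j(1+|z_j-p_j|^2)^{-2}\leq Ce^{-2\phi(p)}.
\]
It suffices to take $\phi=\varphi_1-\tau|z-p|^2$.

Finally, let $f:\D\to\frac14B$ be holomorphic with $\A(f)\leq1$, and put
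$v:=(F-2\varphi_1)\circ f$. By \eqref{diag}, $|v|\leq CL$. By \eqref{metric},
\[
\tfrac14\Delta v\geq(c\lambda-2\tau)|f'|^2-2H_\varphi(f)[f'] .
\]
We integrate this against a fixed cutoff in $\D$ that equals $1$ on $\frac12\D$,
and we move $\Delta$ onto the cutoff. On its support $|f'|\leq C$, by the Cauchy
estimate. We obtain
$\lambda|f'(0)|^2\leq C\lambda\int_{\frac12\D}|f'|^2\leq CL$, which completes the
proof. \qed

\section{Pointwise bounds for weighted Bergman kernels}

\begin{thm}\label{kernel}
There is $c_0=c_0(n)>0$ with the following property. Let
$\kappa:\C^n\to(0,+\infty)$ be $\frac12$-Lipschitz, put $B_z:=B(z,\kappa(z))$,
and assume that
\begin{equation}\label{cond}
\sigma(B_z)^2\,L(B_z)\log L(B_z)\leq c_0\,\kappa(z)^2\qquad\forall z\in\C^n .
\end{equation}
Then $\Box_\varphi$ is $\kappa^{-1}$-coercive, and
\[
|K_\varphi(z,w)|\leq C\sqrt{K_\varphi(z,z)K_\varphi(w,w)}\;e^{-d_\kappa(z,w)}
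\qquad\forall z,w\in\C^n .
\]
\end{thm}

Two comments are in order.
\begin{enumerate}
\item Condition \eqref{cond} involves only the form $i\partial\dbar\varphi$.
Under it, the conclusion of Theorem \ref{conditional} holds as well.
\item The condition recovers every coercivity estimate up to logarithms. Indeed,
if $\Box_\varphi$ is $\kappa_0^{-1}$-coercive, Theorem \ref{main} gives
$\sigma(B_z)^2\leq CL\sup_{2B_z}\kappa_0^2$, with $L=L(4B_z)$. So \eqref{cond}
holds as soon as $\kappa(z)\geq CL\sqrt{\log L}\,\sup_{2B_z}\kappa_0$ for all $z$.
\end{enumerate}

\begin{proof}
The usual covering argument gives points $z_i$ such that the balls
$\frac14B_{z_i}$ cover $\C^n$ and the balls $\frac12B_{z_i}$ have bounded
overlap. So there are cutoffs $\chi_i$ supported in $\frac12B_{z_i}$ with
$\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\leq C\kappa^{-2}$. By \eqref{ims} and
Theorem \ref{main},
$\E_\varphi(u)\geq(c/c_0-C)\|\kappa^{-1}u\|^2_\varphi$. This proves coercivity if
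$c_0$ is small.

We apply Lemma \ref{decay} with $g=\kappa^{-2}$. As $\frac12B_p\subseteq U_p$, it
remains to prove that
\begin{equation}\label{localization}
K_\varphi^{\frac12B_p}(p)\leq CK_\varphi(p,p).
\end{equation}
We may assume that $p=0$ and that $B_p=B$ is the unit ball. If $c_0$ is small,
the function $\psi$ of Theorem \ref{main} satisfies $H_\psi\geq40n+1$. The
function
\[
\psi_1:=\psi+1+n\log(4|z|)-40n\big(|z|^2-\tfrac1{16}\big)
\]
is larger than $\varphi$ on $|z|=\frac14$ and smaller than $\varphi$ on
$|z|=\frac38$. Let $\Psi$ be $\psi_1$ for $|z|\leq\frac14$,
$\max\{\psi_1,\varphi\}$ for $\frac14\leq|z|\leq\frac38$, and $\varphi$
elsewhere. Then $\Psi$ is plurisubharmonic on $\C^n$, and $\Psi-|z|^2$ is
plurisubharmonic on $\frac14B$. Moreover $\Psi\leq\varphi+C$ everywhere, and
$\Psi\geq\varphi-C$ for $|z|\geq\frac18$.

Let $h\in A^2(\frac12B,\varphi)$ have norm $1$, and let $\chi$ be a cutoff
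supported in $\frac14B$ and equal to $1$ on $\frac18B$. H\"ormander's estimate
for singular weights \cite[Chapter VIII]{dembook} provides a solution of
$\dbar v=h\dbar\chi$ with $\|v\|_\Psi\leq\|h\dbar\chi\|_\Psi\leq C$. Near $0$ the
function $v$ is holomorphic and $e^{-2\Psi}$ is comparable to $|z|^{-2n}$, so
$v(0)=0$. Hence $\chi h-v$ is entire, takes the value $h(0)$ at $0$, and
satisfies $\|\chi h-v\|_\varphi\leq C$. This proves \eqref{localization}.
\end{proof}

The next statement applies in particular to every plurisubharmonic polynomial.
In it, the supremum of the empty set is $0$.

\begin{cor}\label{poly}
If $\Delta\varphi$ grows at most polynomially, then
\begin{multline*}
\sup\{a>0:\ \Box_\varphi\text{ is }c(1+|z|)^a\text{-coercive for some }c>0\}\\
=\sup\{a>0:\ \sigma(B(z,1))=O(|z|^{-a})\text{ as }z\to\infty\}.
\end{multline*}
If this number is positive, $\Box_\varphi$ has discrete spectrum.
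\end{cor}

\begin{proof}
Here constants may depend on $\varphi$ and $a$. We have
$L(B(z,4))=O(\log|z|)$, so the upper bound in Theorem \ref{main} for the balls
$B(z,4)$ gives the inequality $\leq$.

Conversely, let $a>0$ be smaller than the right-hand side. By
Theorem \ref{main}, $\lambda(B(z,\frac12))\geq|z|^{2a}$ for large $|z|$. Then
\eqref{ims} gives, for every test form $u$,
\[
I(u):=\|(1+|z|)^au\|_\varphi^2\leq C\E_\varphi(u)+C\|u\|^2_\varphi .
\]
Let $\chi$ be a cutoff supported in $B(0,R)$, equal to $1$ on $B(0,R/2)$, with
$|\nabla\chi|\leq C/R$. Lemma \ref{perturb} with $\psi=\varphi+|z|^2/R^2$ gives
$\|\chi u\|_\varphi^2\leq CR^2\E_\varphi(\chi u)$. Hence
\[
\|u\|_\varphi^2\leq CR^2\E_\varphi(u)+CR^{-2a}I(u).
\]
For $R$ large, the two inequalities give $I(u)\leq C\E_\varphi(u)$. Finally,
$\mu$-coercivity with $\mu\to+\infty$ implies that the spectrum is discrete
\cite[Section 2.5]{thesis}.
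\end{proof}

\section{A logarithm is needed on both sides}\label{examples}

In this section $B$ is the unit ball. The first example is a quantitative form
of the mechanism of Matheos \cite{matheos} and Christ and Fu \cite{cf}. The
second uses the function $|z_2|^2e^{t|z_1|^2}$, which is the building block of
the counterexample of Wang, Yuan and Zhang \cite{wyz}.

\begin{prop}
There are families of smooth plurisubharmonic weights, along which
$L=L(B)\to+\infty$, such that:
\begin{enumerate}
\item[\emph{(i)}] $\lambda(\frac12B)\leq C\,(\sigma(B)^2L)^{-1}$, for any $n\geq1$;
\item[\emph{(ii)}] $\lambda(\frac12B)\geq cL\,\sigma(\frac14B)^{-2}$, for any $n\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $s>0$ be small and $\delta:=e^{-1/s^2}$. Let $\Gamma$ be the set of
points of the lattice $s\mathbb Z+is\mathbb Z$ in $2\D$. Let $l$ be the
convolution of $\log|\cdot|$ with a standard radial mollifier supported in
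$\delta\D$. Thus $l=\log|\cdot|$ outside $\delta\D$, and $\Delta l$ has mass
$2\pi$. Writing $z=(z_1,z')$, we put
\[
\varphi(z):=\sum_{\gamma\in\Gamma}l(z_1-\gamma)+\delta^{-2}|z'|^2 .
\]
Then $L$ is comparable to $s^{-2}$.

Let $f:\D\to B$ satisfy $\A(f)\leq1$. Clearly $|f_j'(0)|\leq\delta$ for
$j\geq2$. If $|f_1'(0)|\geq Cs$ with $C$ large, Bloch's theorem shows that
$f_1(\D)$ contains a disc of radius $2s$, and hence a disc $\gamma+\delta\D$ with
$\gamma\in\Gamma$. This forces $\A(f)\geq\pi/2>1$. Therefore $\sigma(B)\leq Cs$.

It remains to show that $\lambda(\frac12B)\leq C$. Let $\chi$ be a fixed cutoff
supported in $\frac12B$ and equal to $1$ on $\frac14B$, and put
\[
\chi_1(z_1):=\min\Big\{1,\frac{\log^+(\operatorname{dist}(z_1,\Gamma)/\delta)}{\log(s/4\delta)}\Big\},
\qquad
u:=\chi(z)\chi_1(z_1)\prod_{\gamma\in\Gamma}(z_1-\gamma)\,d\overline z_1 .
\]
This Lipschitz form is a limit of test forms. We have $H_\varphi[u]=0$, and where
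$\chi_1\neq0$ the modulus of the product is $e^{\varphi-\delta^{-2}|z'|^2}$. Moreover
$\int|\nabla\chi_1|^2\leq Cs^{-2}/\log(s/4\delta)\leq C$, and $\chi_1=1$ at
distance at least $s/4$ from $\Gamma$. By \eqref{mkh},
$\E_\varphi(u)\leq C\|u\|_\varphi^2$.

(ii) Let $t$ be large and $a:=e^{t(1+|z_1|^2)}$, so that $a\geq t^2$. Writing
$z=(z_1,z_2,z'')$, we put $\varphi:=a|z_2|^2+t|z''|^2$. Then $L$ is comparable to
$t$, and the disc $\zeta\mapsto(\zeta/4,0,0)$ shows that
$\sigma(\frac14B)=\frac14$. A computation gives
\[
H_\varphi[u]=a\,|u_2+t\overline z_1z_2u_1|^2+ta|z_2|^2|u_1|^2+t|u''|^2 .
\]
On $B$ this controls $t|u_2|^2$ and $t|u''|^2$. It also controls $t|u_1|^2$ where
$|z_2|\geq a^{-1/2}$. For fixed $z_1$ and $z''$, the weight varies by at most $4$
on the disc $D=\{|z_2|<2a^{-1/2}\}$. There the holomorphic uncertainty principle
of \cite[Section 3.5]{thesis} gives
\[
\int_D|u_1|^2\leq C\int_{D\setminus\frac12D}|u_1|^2+\frac Ca\int_D|\dbar_2u_1|^2 .
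\]
By \eqref{mkh}, $t\|u\|^2_\varphi\leq C\E_\varphi(u)$ for every test form
supported in $B$.
\end{proof}

For $n\geq2$ the Laplacian of each weight in (i) is comparable to a constant,
uniformly in $s$. So the logarithm cannot be avoided by imposing the doubling
condition of \cite{thesis}.

\begin{thebibliography}{99}
\bibitem{matheos} P. Matheos, \emph{A Hartogs domain with no analytic discs in
the boundary for which the $\dbar$-Neumann problem is not compact}, Ph.D. thesis,
UCLA, 1998.
\end{thebibliography}

\end{document}
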